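\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}


\begin{document}

\title{Day's problem for residually torsion-free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct continuum many $2$-generated groups that are residually torsion-free nilpotent and amenable, but not elementary amenable. This settles Day's problem in the class of residually torsion-free nilpotent groups. The examples are not even subexponentially amenable. We also show that the $2$-generated elementary amenable groups in this class attain arbitrarily large countable elementary class. Both results rest on an approximation theorem: a wreath product of limits of torsion-free nilpotent groups is again such a limit, although it is usually not residually nilpotent.
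\end{abstract}

\bigskip

In $1957$ Day \cite{Day} raised the problem of whether every amenable group is \emph{elementary amenable}, that is, built from finite and abelian groups by taking subgroups, quotients, extensions and directed unions. Grigorchuk's groups of intermediate growth \cite{Gr84} gave a negative answer. If all groups of subexponential growth are allowed as building blocks, one obtains the larger class of \emph{subexponentially amenable} groups. The Basilica group lies outside this class by work of Grigorchuk and \.{Z}uk \cite{GZ}, and Bartholdi and Vir\'ag \cite{BV} proved that it is amenable.

Recall that a group is \emph{residually torsion-free nilpotent} if each nontrivial element survives in some torsion-free nilpotent quotient. This is the characteristic zero counterpart of being residually a finite $p$-group. For residually $p$ groups, Day's problem is already answered by Grigorchuk's examples. That route is not available in characteristic zero. Indeed, residually torsion-free nilpotent groups are bi-orderable, and the existence of a bi-orderable group of intermediate growth is an open question (see \cite{GrGap}). Moreover, a finitely generated torsion-free nilpotent group is linear, and by the Tits alternative amenable linear groups are elementary amenable. This leaves the following case of the problem.

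\begin{question}\label{dayq}
Is every finitely generated, amenable, residually torsion-free nilpotent group elementary amenable?
\end{question}

We answer it in the negative.

\begin{thm}\label{main}
There are continuum many pairwise nonisomorphic $2$-generated groups that are residually torsion-free nilpotent and amenable, but not subexponentially amenable.
\end{thm}

Finitely generated torsion-free nilpotent groups are bi-orderable, and are residually $p$ for every prime $p$ \cite{Gruenberg}. Hence we obtain:

\begin{cor}\label{maincor}
There is a $2$-generated amenable group that is not subexponentially amenable, is bi-orderable, and is residually $p$ for all primes $p$ at once.
\end{cor}

The same method applies to the \emph{elementary class}, the ordinal that counts the steps needed to build an elementary amenable group (see the preliminaries).

\begin{thm}\label{classes}
For every countable ordinal $\alpha$ there is a $2$-generated, residually torsion-free nilpotent, elementary amenable group of elementary class greater than $\alpha$.
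\end{thm}

Without the residual condition, finitely generated groups of arbitrarily large countable class were obtained by Olshanskii and Osin \cite{OO}. Bleak, Brin and Moore \cite{BBM} found finitely generated subgroups of Thompson's group $F$, hence bi-orderable groups, whose classes are cofinal in $\epsilon_0$. The nilpotent quotients of amenable groups were recently studied by Bartholdi \cite{Bartholdi}, who disproved Vershik's conjecture on their graded growth. His examples are (locally nilpotent)-by-cyclic, and so have small elementary class.

Examples as above are usually built by iterating wreath products. The obstacle in our setting is that $H\wr\Z$ is never residually nilpotent when $H$ is finitely generated and nonabelian, since it is not even residually finite \cite{Gruenberg}. We get around this by working in a larger class.

\begin{defn}\label{defN}
Let $E$ be a finite subset of a group. A \emph{local embedding} of $E$ in a group $N$ is an injective map $\theta:E\to N$ such that
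$$\theta(gh)=\theta(g)\theta(h)\qquad\text{whenever } g,h,gh\in E.$$
We denote by $\cN$ the class of groups in which every finite subset has a local embedding in some torsion-free nilpotent group.
\end{defn}

The finitely generated members of $\cN$ are the limits of torsion-free nilpotent groups in the space of marked groups. The main new ingredient of the article is the following.

\begin{thm}\label{wreath}
If $H,Q\in\cN$, then the restricted wreath product $H\wr Q$ lies in $\cN$.
\end{thm}

We return to residually torsion-free nilpotent groups by means of the next statement. Here $Z_c(G)$ is the $c$-th term of the upper central series of $G$, and $Z_\omega(G)=\bigcup_{c\geq 1}Z_c(G)$.

\begin{prop}\label{cover}
Let $\Gamma\in\cN$ be generated by $d$ elements. Then there are a $d$-generated residually torsion-free nilpotent group $G$ and a normal subgroup $K\leq Z_\omega(G)$ such that $G/K\cong\Gamma$. If $\Gamma$ has trivial centre, then $K=Z_\omega(G)$.
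\end{prop}

\begin{remark}
To prove Theorem \ref{main}, we apply Proposition \ref{cover} to certain groups of automorphisms of the rooted tree whose vertices are words over $\Z$. Amenable groups acting on this tree that are not subexponentially amenable were found earlier by Reinke \cite{Reinke}, as iterated monodromy groups of exponential maps. We use a different family, for which all that we need can be checked directly. Our groups have exponential growth, so the question about orderable groups of intermediate growth is not settled here.
\end{remark}

\section{Preliminaries}

Groups act on the left, $[g,h]=ghg^{-1}h^{-1}$, and $G'$ is the derived subgroup of $G$. A \emph{section} of a group is a quotient of one of its subgroups.

The elements of $H\wr Q$ are the pairs $(f,q)$, where $q\in Q$ and $f:Q\to H$ has finite support. The product is
$$(f,q)(f_1,q_1)=(f\cdot qf_1,\ qq_1),\qquad (qf_1)(r)=f_1(q^{-1}r).$$
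We identify $f$ with $(f,1)$. These elements form the \emph{base group}, and $f(r)$ is the \emph{coordinate of $f$ at $r$}.

We use the following standard facts about nilpotent groups.
\begin{enumerate}
\item A finitely generated torsion-free nilpotent group embeds in the unitriangular group $UT_n(\Z)$ for some $n$.
\item If $N$ is torsion-free nilpotent, then so is $N/Z_c(N)$ for each $c$.
\item If $\mathfrak a$ is a nilpotent subalgebra of a unital associative $\Q$-algebra, then $1+\mathfrak a$ is a torsion-free nilpotent group.
\end{enumerate}

\begin{lem}\label{basic}
Groups in $\cN$ are torsion-free. The class $\cN$ is closed under subgroups and direct sums. A group lies in $\cN$ if each of its finite subsets has a local embedding in a member of $\cN$. In particular, a group that is residually in $\cN$ lies in $\cN$.
\end{lem}

\begin{proof}
A local embedding of a finite subgroup is an injective homomorphism, which gives the first claim. The others hold because local embeddings can be restricted, composed, and combined into maps to finite direct products.
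\end{proof}

Let $EG_0$ be the class of groups that are finite or abelian. Let $EG_{\alpha+1}$ consist of the directed unions of groups in $EG_\alpha$, together with the groups that have a normal subgroup in $EG_\alpha$ with quotient in $EG_0$. At limit ordinals we take unions. By Chou \cite{Chou} and Osin \cite{Osin}, each $EG_\alpha$ is closed under sections, and a group is elementary amenable exactly when it lies in some $EG_\alpha$. The least such $\alpha$ is its \emph{elementary class}.

Finally, we recall Reiter's criterion. A group generated by a finite set $S$ is amenable if, for every $\epsilon>0$, it carries a probability measure $\mu$ such that $\|s\mu-\mu\|_1<\epsilon$ for all $s\in S$.

\section{A characterisation of the centreless groups in $\cN$}

In this section we prove Proposition \ref{cover} and a converse to it. The construction is the \emph{diagonal product}, which goes back to B.~H.~Neumann \cite{Neumann}; see also Kassabov and Pak \cite{KP}.

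\begin{proof}[Proof of Proposition \ref{cover}]
Let $s_1,\dots,s_d$ generate $\Gamma$. For each $n\geq1$, choose a local embedding $\theta_n$ of the ball of radius $n$ in a torsion-free nilpotent group $N_n$. Set
$$g_i=(\theta_n(s_i))_{n\geq1},\qquad G=\langle g_1,\dots,g_d\rangle\leq\prod_{n\geq1}N_n.$$
This group is residually torsion-free nilpotent.

If $w$ is a word of length at most $n$, then the $n$-th coordinate of $w(g_1,\dots,g_d)$ is $\theta_n(w(s_1,\dots,s_d))$. It is trivial exactly when $w(s_1,\dots,s_d)=1$. So $g_i\mapsto s_i$ defines an epimorphism $G\to\Gamma$, and each element $g$ of its kernel $K$ has only finitely many nontrivial coordinates. If $c$ bounds the nilpotency classes of the corresponding groups $N_n$, then $g\in Z_c(G)$.

If $\Gamma$ has trivial centre, then $Z_c(G)$ maps into $Z_c(\Gamma)=1$ for each $c$. Hence $K=Z_\omega(G)$ in this case.
\end{proof}

\begin{cor}
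A finitely generated group with trivial centre lies in $\cN$ if and only if it is isomorphic to $G/Z_\omega(G)$ for some finitely generated residually torsion-free nilpotent group $G$.
\end{cor}

\begin{proof}
It remains to see that $G/Z_\omega(G)\in\cN$ for such a $G$. If $g\notin Z_c(G)$, then some iterated commutator $[g,x_1,\dots,x_c]$ is nontrivial, and it survives in a torsion-free nilpotent quotient $N$. So $g$ survives in $N/Z_c(N)$. This shows that $G/Z_c(G)$ is residually torsion-free nilpotent.

Now take a finite subset of $G/Z_\omega(G)$ and choose lifts of its elements. For large $c$ these lifts define a local embedding in $G/Z_c(G)$, and Lemma \ref{basic} applies.
\end{proof}

\begin{remark}\label{transfer}
The kernel $K$ in Proposition \ref{cover} is an increasing union of nilpotent groups. So if $\Gamma$ is amenable, or elementary amenable, then the same is true of $G$.
\end{remark}

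\section{Special idempotents and wreath products}

This section is devoted to Theorem \ref{wreath}. The usual linear representation of $H\wr Q$ is built from pairwise orthogonal idempotents that are permuted by $Q$. No finite dimensional space carries infinitely many of these. However, by polynomial interpolation we can make any prescribed finite set of translates of an idempotent orthogonal, while keeping the action of $Q$ unipotent.

\begin{prop}\label{idempotents}
Let $Q$ be a finitely generated torsion-free nilpotent group, and let $\Phi\subset Q$ be finite. There are a faithful finite dimensional representation $V$ of $Q$ over $\Q$ and a nonzero idempotent $e\in\mathrm{End}(V)$ such that the following hold:
\begin{enumerate}
\item The (nonunital) subalgebra $I\subset\mathrm{End}(V)$ generated by the operators $q-1$, $q\in Q$, is nilpotent.
\item The idempotents $e_r=rer^{-1}$ satisfy $e_re_s=0$ for all distinct $r,s\in\Phi$.
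\end{enumerate}
\end{prop}

\begin{proof}
View $Q$ as a subgroup of $UT_n(\Z)$, and let $c=\max\{1,|\Phi^{-1}\Phi|\}$. Let $V$ be the space of functions $Q\to\Q$ that are given by polynomials of degree at most $c$ in the matrix entries. The group $Q$ acts on $V$ by
$$(qv)(r)=v(rq).$$
The action is faithful because the matrix entries separate points.

On the linear forms in the matrix entries, $UT_n(\Z)$ acts unitriangularly in a suitable basis. This property passes to symmetric powers, direct sums and quotients. So $Q$ acts unitriangularly on $V$, which proves (1).

For each $q\in\Phi^{-1}\Phi\setminus\{1\}$, choose a polynomial of degree one in the entries with value $1$ at the identity and value $0$ at $q$. Let $u\in V$ be the product of these polynomials, and define
$$e(v)=v(1)\,u.$$
Since $(qu)(1)=u(q)$, we have
$$e\,q\,e=u(q)\,e\qquad\text{for every }q\in Q.$$
Taking $q=1$ shows that $e$ is idempotent. For distinct $r,s\in\Phi$ we get
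$$e_re_s=r\,e\,(r^{-1}s)\,e\,s^{-1}=u(r^{-1}s)\,r\,e\,s^{-1}=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
Fix a finite set $E\subset H\wr Q$.

\medskip
\noindent{\bf The case where $H$ and $Q$ are finitely generated and nilpotent.}
Choose a finite set $\Phi\subset Q$ that contains the supports of $f$ and of $qf_1$ for all $(f,q),(f_1,q_1)\in E$. Let $V,e,I$ be given by Proposition \ref{idempotents}. View $H$ as a subgroup of $UT_m(\Z)$, and let $J\subset M_m(\Q)$ be the algebra of strictly upper triangular matrices. Consider the subalgebra
$$\mathfrak a=J\otimes\mathrm{End}(V)+1\otimes I\ \subset\ M_m(\Q)\otimes\mathrm{End}(V).$$
It contains $J\otimes\mathrm{End}(V)$ as a nilpotent ideal, with quotient $I$. So $\mathfrak a$ is nilpotent, and $N=1+\mathfrak a$ is a torsion-free nilpotent group.

For a finitely supported $f:Q\to H$ and for $q\in Q$, define elements of $N$ by
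$$\lambda(f)=1+\sum_{r\in Q}(f(r)-1)\otimes e_r,\qquad \theta(f,q)=\lambda(f)\,(1\otimes q).$$
Since $qe_rq^{-1}=e_{qr}$, we always have
$$(1\otimes q)\,\lambda(f_1)\,(1\otimes q)^{-1}=\lambda(qf_1).$$
If $f$ and $f_2$ are supported in $\Phi$, then $\lambda(f)\lambda(f_2)=\lambda(f\cdot f_2)$, because the idempotents $e_r$, $r\in\Phi$, are pairwise orthogonal. By the choice of $\Phi$, these two identities give $\theta(g)\theta(h)=\theta(gh)$ for all $g,h\in E$.

To see that $\theta$ is injective on $E$, let $(f,q)\in E$. Modulo $J\otimes\mathrm{End}(V)$, the element $\theta(f,q)$ equals $1\otimes q$. So it determines $q$, and therefore $\lambda(f)$. It then determines $f$, since
$$\lambda(f)\,(1\otimes e_r)=f(r)\otimes e_r\qquad\text{for }r\in\Phi.$$

\medskip
\noindent{\bf The general case.}
We argue as for local embeddings in finite groups \cite{VG}. Let $\Phi\subset Q$ be a finite set that contains $1$, and contains $q$ and the support of $f$ for each $(f,q)\in E$. Let $\Psi\subset H$ consist of $1$ and all values of these functions $f$. Choose local embeddings
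$$\alpha:\Psi\to H_1,\qquad \beta:\Phi\Phi\to Q_1$$
in finitely generated torsion-free nilpotent groups. Note that $\alpha(1)=1$.

For $f:Q\to\Psi$ supported in $\Phi\Phi$, define $f^*:Q_1\to H_1$ by $f^*(\beta(r))=\alpha(f(r))$, with $f^*=1$ off the image of $\beta$. The map $(f,q)\mapsto(f^*,\beta(q))$ is injective on $E$. Suppose that $(f,q)$, $(f_1,q_1)$ and their product lie in $E$. As $\beta(q)\beta(r)=\beta(qr)$ for $r\in\Phi$, we have
$$\beta(q)\beta(q_1)=\beta(qq_1),\qquad \beta(q)f_1^*=(qf_1)^*.$$
As $f\cdot qf_1$ takes values in $\Psi$, we also have $f^*\cdot(qf_1)^*=(f\cdot qf_1)^*$. So our map is a local embedding of $E$ in $H_1\wr Q_1$. This group lies in $\cN$ by the first case, and we conclude by Lemma \ref{basic}.
\end{proof}

\section{The groups $\Gamma_{\mathbf k}$}

We now construct amenable groups in $\cN$ that are not subexponentially amenable. In this section a \emph{marked group} is a group with an ordered pair of generators, always denoted $a,b$. A \emph{relation} is a word in $a^{\pm1},b^{\pm1}$ that represents the identity. We mark $\Z\wr\Z$ by letting $a$ generate the acting group, and $b$ the copy of $\Z$ at the coordinate $0$.

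\begin{defn}
Let $\Delta$ be a marked group with generators $a_\Delta,b_\Delta$, and let $k\geq2$. We define $\cT_k(\Delta)\leq\Delta\wr\Z$ to be the marked group generated by the generator $a$ of $\Z$ and the function $b$ given by
$$b(0)=a_\Delta,\qquad b(k)=b_\Delta,\qquad b(i)=1\ \text{ otherwise.}$$
\end{defn}

Let $\mathbf k=(k_0,k_1,\dots)$ be a sequence of integers, each at least $2$. Consider the rooted tree of finite words over the alphabet $\Z$. Define automorphisms $a,b_0,b_1,\dots$ of this tree recursively, for a letter $i$ and a word $w$, by
$$a(iw)=(i+1)w,\qquad
b_n(iw)=\begin{cases} i\,a(w)&\text{if }i=0,\\ i\,b_{n+1}(w)&\text{if }i=k_n,\\ iw&\text{otherwise.}\end{cases}$$
Let $\Gamma_n$ be the marked group $\langle a,b_n\rangle$, and write $\Gamma_{\mathbf k}=\Gamma_0$. By construction
$$\Gamma_n=\cT_{k_n}(\Gamma_{n+1}).$$
On words of length two, $\Gamma_n$ induces the group $\Z\wr\Z$. So each $\Gamma_n$ is nonabelian and has exponential growth.

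\begin{lem}\label{inN}
$\Gamma_{\mathbf k}\in\cN$.
\end{lem}

\begin{proof}
Let $W_0=1$ and $W_{j+1}=W_j\wr\Z$. By induction on $j$, the group induced by any $\Gamma_n$ on words of length $j$ embeds in $W_j$. By Theorem \ref{wreath}, $W_j\in\cN$. Thus $\Gamma_{\mathbf k}$ is residually in $\cN$.
\end{proof}

\begin{lem}\label{commutators}
Let $\Lambda=\cT_k(\Delta)$.
\begin{enumerate}
\item $\Lambda'$ lies in the base group, and the coordinate at $0$ maps $\Lambda'$ onto $\Delta$.
\item $\Lambda'$ contains every finitely supported function $\Z\to\Delta'$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds since $\Z$ is abelian. As $k\geq2$, the element $[b,a]$ has coordinate $a_\Delta$ at $0$ and $b_\Delta$ at $k$. So $a^{-k}[b,a]a^k$ has coordinate $b_\Delta$ at $0$, and (1) follows.

The supports of $b$ and $a^{-k}ba^k$ lie in $\{0,k\}$ and $\{-k,0\}$. Hence
\begin{equation}\label{local}
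[b,a^{-k}ba^k]\ \text{ equals }[a_\Delta,b_\Delta]\text{ at }0\text{ and is trivial elsewhere.}
\end{equation}
By (1), the conjugates of this element under $\Lambda'$ generate the copy of $\Delta'$ at $0$. Conjugating by powers of $a$ gives (2).
\end{proof}

The next proposition follows the familiar pattern for weakly branch groups, as in \cite{GZ}.

\begin{prop}\label{notSG}
For every $\mathbf k$, the group $\Gamma_{\mathbf k}$ has trivial centre and is not subexponentially amenable.
\end{prop}

\begin{proof}
Call a group \emph{rich} if it has some $\Gamma_m$ as a section.

\medskip
\noindent{\bf Claim.} Every nontrivial normal subgroup $A$ of any $\Gamma_n$ is rich.

\medskip
\noindent{\bf Proof of Claim.} Choose $g\in A$ and a vertex $v$ with $g(v)\neq v$. Let $m=n+|v|$. Applying Lemma \ref{commutators}(2) $|v|$ times, we find a subgroup $R\leq\Gamma_n$ that is isomorphic to $\Gamma_m'$ and moves only words with prefix $v$. The subgroup $gRg^{-1}$ moves only words with prefix $g(v)$, so it commutes with $R$. For $x,y\in R$ we obtain
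$$[x,y]=[\,x\,(gx^{-1}g^{-1}),\,y\,]=[[x,g],y]\in A.$$
So $A$ contains $R'\cong\Gamma_m''$. By Lemma \ref{commutators}(1), $\Gamma_m''$ maps onto $\Gamma_{m+1}'$, which maps onto $\Gamma_{m+2}$. This proves the Claim.

\medskip
Rich groups are nonabelian, so the centre of $\Gamma_{\mathbf k}$ is trivial.

Now consider the class of groups that are not rich. It contains all groups whose finitely generated subgroups have subexponential growth, and it is closed under sections. It is closed under directed unions because each $\Gamma_m$ is finitely generated.

It is also closed under extensions. Indeed, let $B$ be a normal subgroup of a group $C$, and let $\pi:C_0\to\Gamma_m$ be an epimorphism with $C_0\leq C$. Then $\pi(B\cap C_0)$ is normal in $\Gamma_m$. If it is trivial, then $C/B$ is rich. If it is not, then $B$ is rich by the Claim.

Therefore no subexponentially amenable group is rich, whereas $\Gamma_{\mathbf k}$ is.
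\end{proof}

We obtain amenability by letting $\mathbf k$ grow quickly, so that F\o lner sets of solvable approximations can be reused. This device is standard; compare Erschler \cite{Erschler}. For marked groups $\Delta_1,\Delta_2$, we write $\Delta_1\to_L\Delta_2$ if every relation of $\Delta_1$ of length at most $L$ is a relation of $\Delta_2$.

\begin{lem}\label{relations}
\mbox{}
\begin{enumerate}
\item If $\Delta_1\to_L\Delta_2$, then $\cT_k(\Delta_1)\to_L\cT_k(\Delta_2)$.
\item If $k>L$, then $\Z\wr\Z\to_L\cT_k(\Delta)$ for every marked group $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
A relation $w$ of $\cT_k(\Delta_1)$ or of $\Z\wr\Z$ has exponent sum zero in $a$. If it has length at most $L$, then in the free group
$$w=\prod_{j=1}^{l}a^{i_j}b^{\epsilon_j}a^{-i_j},\qquad l\leq L,\quad \epsilon_j=\pm1,\quad |i_j-i_{j'}|\leq L.$$
Evaluate this in $\cT_k(\Delta)$. Each factor contributes at most one letter to each coordinate. So every coordinate is given by a word of length at most $L$ that does not depend on $\Delta$. This proves (1).

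If $k>L$, then factors with different $i_j$ have disjoint supports, and so commute. If $w$ is a relation of $\Z\wr\Z$, then for each $i$ the exponents $\epsilon_j$ with $i_j=i$ sum to zero. This proves (2).
\end{proof}

\begin{prop}\label{amenable}
There are positive integers $L_n=L_n(k_0,\dots,k_{n-1})$, $n\geq0$, such that $\Gamma_{\mathbf k}$ is amenable whenever $k_n>L_n$ for all $n$.
\end{prop}

\begin{proof}
The marked group
$$\Sigma_n=\cT_{k_0}\cT_{k_1}\cdots\cT_{k_{n-1}}(\Z\wr\Z)$$
is solvable and depends only on $k_0,\dots,k_{n-1}$. Choose a nonempty finite set $Y\subset\Sigma_n$ such that $|sY\setminus Y|\leq|Y|/(n+1)$ for $s\in\{a,b\}$. Let $X$ be a set of words containing exactly one representative of each element of $Y$, and put
$$L_n=1+2\max_{w\in X}|w|.$$

Suppose that $k_n>L_n$. Lemma \ref{relations}(2) gives $\Z\wr\Z\to_{L_n}\Gamma_n$, and then Lemma \ref{relations}(1) gives $\Sigma_n\to_{L_n}\Gamma_{\mathbf k}$.

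Fix $s\in\{a,b\}$. For all but at most $|X|/(n+1)$ words $w\in X$, there is a $w_1\in X$ with $sw=w_1$ in $\Sigma_n$. The assignment $w\mapsto w_1$ is injective. Each relation $w_1^{-1}sw$ has length at most $L_n$, so it holds in $\Gamma_{\mathbf k}$. Let $\mu_n$ be the image in $\Gamma_{\mathbf k}$ of the uniform probability measure on $X$. It follows that
$$\|s\mu_n-\mu_n\|_1\leq\frac{2}{n+1}.$$
If this holds for all $n$, then $\Gamma_{\mathbf k}$ is amenable by Reiter's criterion.
\end{proof}

\begin{lem}\label{distinct}
Distinct sequences $\mathbf k,\mathbf l$ give distinct marked groups $\Gamma_{\mathbf k},\Gamma_{\mathbf l}$.
\end{lem}

\begin{proof}
Let $n$ be the first index at which the sequences differ, and write $k=k_n$, $l=l_n$. Let $F_2$ be the free group on $a,b$, and put $w_n=[b,a^{-k}ba^k]\in F_2'$. By (\ref{local}), this word is nontrivial in $\cT_k(\Delta)$ whenever $\Delta$ is nonabelian. It is trivial in every $\cT_l(\Delta)$, since $\{0,l\}$ and $\{-k,l-k\}$ are disjoint.

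For $j=n-1,\dots,0$, apply Lemma \ref{commutators}(2) with $\Delta=F_2$. This gives a word $w_j\in F_2'$ whose value in $\cT_{k_j}(F_2)$ equals $w_{j+1}$ at $0$ and is trivial elsewhere. The same description of $w_j$ then holds in every $\cT_{k_j}(\Delta)$. So $w_0$ is a relation of $\Gamma_{\mathbf l}$ but not of $\Gamma_{\mathbf k}$.
\end{proof}

\section{The epilogue}

It remains to assemble the proofs of Theorems \ref{main} and \ref{classes}.

\begin{proof}[Proof of Theorem \ref{main}]
Continuum many sequences $\mathbf k$ satisfy the condition of Proposition \ref{amenable}. A countable group has only countably many markings. So by Lemma \ref{distinct}, the corresponding groups $\Gamma_{\mathbf k}$ fall into continuum many isomorphism classes.

Fix such a $\mathbf k$. By Lemma \ref{inN} and Propositions \ref{notSG} and \ref{cover}, there is a $2$-generated residually torsion-free nilpotent group $G_{\mathbf k}$ with
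$$G_{\mathbf k}/Z_\omega(G_{\mathbf k})\cong\Gamma_{\mathbf k}.$$
It is amenable by Remark \ref{transfer}. It is not subexponentially amenable, because its quotient $\Gamma_{\mathbf k}$ is not. Finally, the displayed formula shows that the isomorphism class of $G_{\mathbf k}$ determines that of $\Gamma_{\mathbf k}$.
\end{proof}

For Theorem \ref{classes}, we check that the classical method of Neumann--Neumann \cite{NN} and Hall \cite{Hall} for encoding countably many generators in two does not lead out of $\cN$.

\begin{lem}\label{twogen}
Every countable group $H\in\cN$ is a section of a $2$-generated group $P\in\cN$. If $H$ is elementary amenable, then $P$ can be chosen elementary amenable.
\end{lem}

\begin{proof}
We may assume that $H\neq1$. Let $h_1,h_2,\dots$ be nontrivial elements that generate $H$, with repetitions allowed. Define $f:\Z\to H$ by $f(2^i)=h_i$ for $i\geq 1$, and $f=1$ elsewhere. Let $t$ generate $\Z$, and set
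$$P=\langle t,f\rangle\leq H^{\Z}\rtimes\Z.$$
The coordinate at $0$ maps $P\cap H^{\Z}$ onto $H$.

The supports of two distinct translates of $f$ have finite intersection. So these translates commute modulo the normal subgroup $P\cap\bigoplus_{\Z}H$, and the quotient of $P$ by this subgroup is metabelian. Hence $P$ is elementary amenable if $H$ is.

To see that $P\in\cN$, fix $L\geq 1$ and choose $m$ with $2^{m-1}>2L$. Let $f_m$ agree with $f$ on $(-\infty,2^m]$ and be trivial elsewhere. Then $\langle t,f_m\rangle\leq H\wr\Z$ lies in $\cN$ by Theorem \ref{wreath}.

Let $w$ be a word of length at most $L$ with exponent sum zero in $t$. The coordinate of $w(t,f)$ at $r$ is a fixed word in the entries of the \emph{pattern}
$$(f(r-L),\dots,f(r+L)),$$
and likewise for $f_m$. By the choice of $m$, the functions $f$ and $f_m$ have the same patterns with two or more nontrivial entries. Both have patterns with a single nontrivial entry, in each of the $2L+1$ positions. Whether the fixed word vanishes on such a pattern depends only on the position, since $H$ is torsion-free.

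It follows that $(t,f)$ and $(t,f_m)$ satisfy the same relations of length at most $L$. So the ball of radius $\lfloor L/3\rfloor$ in $P$ has a local embedding in a member of $\cN$, and Lemma \ref{basic} applies.
\end{proof}

\begin{lem}\label{increase}
If $P\neq1$ is finitely generated and elementary amenable, then $P\wr\Z$ has larger elementary class than $P$.
\end{lem}

\begin{proof}
The group $P\wr\Z$ is infinite and nonabelian, so its class is a successor ordinal $\gamma+1$. Being finitely generated, it is not a directed union of groups in $EG_\gamma$. So it has a normal subgroup $A\in EG_\gamma$ with finite or abelian quotient.

Let $t$ generate $\Z$, and identify $P$ with its copy at $0$. In either case there is an $n\geq1$ such that $[h,t^n]\in A$ for all $h\in P$. These elements lie in the base group, and the coordinate of $[h,t^n]$ at $0$ is $h$. So $P$ is a section of $A$, and $P\in EG_\gamma$.
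\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Suppose that the elementary classes of the countable elementary amenable groups in $\cN$ have a countable supremum $\beta$. A direct sum of countably many of these groups then has class $\beta$. By Lemma \ref{twogen}, so does a nontrivial $2$-generated group $P\in\cN$. But $P\wr\Z$ lies in $\cN$ by Theorem \ref{wreath}, and it has class greater than $\beta$ by Lemma \ref{increase}. This is a contradiction.

So for each countable $\alpha$, some countable elementary amenable group in $\cN$ has class greater than $\alpha$. By Lemma \ref{twogen} we may take it to be $2$-generated. By Proposition \ref{cover} and Remark \ref{transfer}, it is a quotient of a $2$-generated, residually torsion-free nilpotent, elementary amenable group. The class of this group is also greater than $\alpha$.
\end{proof}

\end{document}
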